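\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}

\title{Semistability of Non-normal Surface Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
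Mumford showed that the local rings of an asymptotically Chow semistable variety satisfy a sharp form of Lech's inequality, and he called such rings semistable. We solve the classification problem of Mumford and Shah for non-normal Cohen--Macaulay complex surface singularities. Such a singularity is semistable if and only if it is nodal in codimension one, its normalization together with the conductor is log canonical, and its multiplicity is at most six. There is one exceptional family, for which the bound is five. No $\mathbb{Q}$-Gorenstein hypothesis is needed. We also determine the stable singularities and compute the first flat multiplicity. Finally, we show that an unstable degenerate cusp remains unstable after adjoining any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine which non-normal Cohen--Macaulay surface singularities are semistable in the sense of Mumford. Let $(A,\m)$ be a Noetherian local ring of dimension $d$. Lech \cite{Le} proved that $e(I)\le d!\,e(A)\,\ell(A/I)$ for every $\m$-primary ideal $I$, where $e(-)$ denotes multiplicity and $\ell(-)$ denotes length. The {\em flat multiplicities} of $A$ are the best constants in this inequality after adjoining variables:
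\[
c_k(A)=\sup_I\ \frac{e(I)}{(d+k)!\ \ell\big(A[\![t_1,\ldots,t_k]\!]/I\big)},
\]
where $I$ runs over the proper ideals of finite colength in $A[\![t_1,\ldots,t_k]\!]$. They satisfy $c_0(A)\ge c_1(A)\ge\cdots\ge1$ (\cite[Section 3]{Mu}, \cite{MS}). The ring $A$ is {\em semistable} if $c_1(A)=1$, and {\em stable} if in addition the supremum defining $c_1(A)$ is not attained. Following \cite{MS}, it is {\em lim-stable} if $\lim_k c_k(A)=1$.

\medskip

Mumford proved that the local rings at the closed points of an asymptotically Chow semistable polarized variety are semistable (\cite[Proposition 3.12]{Mu}). A one-dimensional Cohen--Macaulay local ring is semistable exactly when it is regular or a node, in agreement with the theory of stable curves. Mumford began the corresponding classification for surfaces. Shah \cite{S1,S2} continued it and obtained necessary conditions and lists of candidates, but did not prove that all the candidates are semistable.

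Ma and Smirnov recently returned to the problem. They proved that semistable Cohen--Macaulay singularities in characteristic zero are semi-log canonical, provided that they are $\mathbb{Q}$-Gorenstein and Gorenstein in codimension one (\cite[Theorem A]{MS}). In the other direction, they verified semistability for several families. The non-normal surfaces among them are the semi-log canonical hypersurfaces and Mumford's polygonal cones, which are chains or cycles of at most six coordinate planes (\cite[Theorems D and 7.5.1]{MS}).

\medskip

These results leave a gap on both sides. A semistable surface need not be $\mathbb{Q}$-Gorenstein, as a chain of three planes shows. Also, the ideal $(\m,t)$ shows that a semistable surface has multiplicity at most six, but a semi-log canonical surface of multiplicity six need not be semistable. To see this, let $R\subseteq\C[\![x,y]\!]$ be spanned by the monomials of degree divisible by $4$, with $x^{4j}$ and $y^{4j}$ omitted for all odd $j$. Then $e(R)=6$. If $\fa$ is spanned by the monomials of degree at least $8$, then $I=(\fa,\m t,t^2)$ has colength $5$ and multiplicity $32>3!\cdot5$. We will see that, among non-normal surfaces, this is the only kind of additional obstruction.

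\medskip

Throughout the paper, $(R,\m)$ is a non-normal, two-dimensional, Cohen--Macaulay complete local $\C$-algebra with residue field $\C$. If $R$ is reduced, let $\Xb=\Spec\Rb$ be its normalization and $D\subseteq\Xb$ the reduced preimage of the non-normal locus. The irreducible components of $D$ are called {\em branches}. We say that $R$ has {\em log canonical type} if it is reduced, it is regular or a node at each prime of height one, and the pair $(\Xb,D)$ is log canonical. Discrepancies are taken in the numerical sense of \cite[Section 4.1]{KM}, so no $\mathbb{Q}$-Gorenstein condition is involved.

Let $R$ have log canonical type, and let $(X_i,D_i)$ be the connected components of $(\Xb,D)$. A {\em fold} of $R$ is either
\begin{itemize}
\item a branch that maps with degree two onto its image in $\Spec R$, or
\item a component $(X_i,D_i)$ that has only one branch and is not purely log terminal.
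\end{itemize}
There are at most two folds, and we call $R$ {\em doubly folded} if there are two. In the list of Koll\'ar and Shepherd-Barron \cite[Section 4]{KSB}, the doubly folded rings are the $\Z/2$-quotients of degenerate cusps. The example above is one of them. Our main result is the following.

\medskip

\noindent{\bf Theorem \ref{main}.} {\it Put $b=5$ if $R$ is doubly folded, and $b=6$ otherwise.
\begin{enumerate}
\item $R$ is semistable if and only if it has log canonical type and $e(R)\le b$.
\item $R$ is stable if and only if it has log canonical type and $e(R)<b$.
\item If $R$ has log canonical type, then $c_1(R)=\max\{1,e(R)/6\}$, except that $c_1(R)=16/15$ when $R$ is doubly folded and $e(R)=6$.
\end{enumerate}}

\medskip

The condition on the normalization already follows from lim-stability (Theorem \ref{lc}). Lim-stability is relevant to singularities in codimension two on varieties of higher dimension, and it is known to force $e(R)\le16$ (\cite[Theorem C]{MS}). For degenerate cusps and their $\Z/2$-quotients we obtain the exact answer.

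\medskip

\noindent{\bf Theorem \ref{lim}.} {\it Suppose that $R$ has log canonical type and that no $(X_i,D_i)$ is purely log terminal. Then $R$ is lim-stable if and only if it is semistable.}

\medskip

Several ingredients come from earlier work. The use of a second asymptotic coefficient to detect a negative log discrepancy is due to Odaka \cite{O} and, for local rings, to Ma and Smirnov. Lemma \ref{test} is a variant of their exponential test. Lemma \ref{piece} is the known classification of log canonical surface pairs (\cite[Section 9]{Ka}, \cite{KSB}), adapted to our coordinates. Degeneration to monomial ideals is the method of \cite{Mu} and \cite{MS}, and estimating volumes by triangulations is familiar from Chow stability of toric varieties (\cite{GKZ}, \cite{On}). Our necessary conditions overlap with Shah's, and we do not claim that the instability of any individual singularity is new. Normal singularities are not treated here.

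\section{Log canonicity of the normalization}

A {\em filtration of volume $q>0$} is a decreasing family of ideals $(\fa_x)_{x\ge0}$ of $R$ such that $\fa_0=R$, each $\fa_x$ with $x>0$ is $\m$-primary, $\fa_x\fa_y\subseteq\fa_{x+y}$, and $\ell(R/\fa_x)/x^2\to q/2$ as $x\to\infty$.

\begin{lem}\label{test}
Let $(\fa_x)$ be a filtration of volume $q$. Let $\varphi$ be a concave function on $[0,\infty)$ with $\varphi(0)=0$, consisting of finitely many linear pieces of positive slope, and put $g=e^{-\varphi}$. If $R$ is lim-stable, then
\[
\int_0^\infty\Big(\ell(R/\fa_x)-\frac{qx^2}{2}\Big)\big(-g'(x)\big)\,dx\ \ge\ 0.
\]
\end{lem}

\begin{proof}
Fix $k\ge2$, and put $S=R[\![t_1,\ldots,t_k]\!]$ and $\n=(t_1,\ldots,t_k)$. Define $\rho(s)=\varphi^{-1}(k(1-s))$ for $0\le s\le1$ and $\rho(s)=0$ for $s\ge1$. This function is convex and nonincreasing. For a positive integer $M$, let $I=\sum_{i\ge0}\fa_{\rho(i/M)}\n^i$. As $M\to\infty$,
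\[
\ell(S/I)=\sum_i\binom{i+k-1}{k-1}\ell\big(R/\fa_{\rho(i/M)}\big)\ \sim\ \frac{M^k}{k!}\int_0^1\ell\big(R/\fa_{\rho(s)}\big)\,d(s^k).
\]
By convexity, $I^j\subseteq\sum_i\fa_{j\rho(i/(jM))}\n^i$. Computing the colength of the right side and letting $j\to\infty$, we obtain
\[
\frac{e(I)}{(k+2)!}\ \ge\ \frac{M^k}{k!}\int_0^1\frac{q\rho(s)^2}{2}\,d(s^k).
\]
Under the substitution $x=\rho(s)$, the function $s^k$ becomes $g_k(x)=\max\{0,1-\varphi(x)/k\}^k$. Hence
\[
c_k(R)\int_0^\infty\ell(R/\fa_x)(-g_k')\,dx\ \ge\ \int_0^\infty\frac{qx^2}{2}(-g_k')\,dx.
\]
We have $0\le-g_k'\le\varphi'e^{-\varphi/2}$, and $g_k'\to g'$ almost everywhere. The assertion follows by dominated convergence.
\end{proof}

Suppose that $R$ is reduced. Since $R$ satisfies $(S_2)$, its non-normal locus is a nonempty union of irreducible curves $C$. Let $R_C$ and $\Rb_C$ be the localizations at the generic point of $C$. Put $\delta_C=\ell_{R_C}(\Rb_C/R_C)$, and let $r_C$ be the sum of the degrees over $C$ of the branches above $C$. Then $\delta_C\ge\max\{1,r_C-1\}$, and so
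\begin{equation}\label{delta}
r_C\le2\delta_C.
\end{equation}
Equality holds if and only if $\delta_C=1$ and $r_C=2$, that is, if and only if $R_C$ is a node.

\begin{thm}\label{lc}
If $R$ is lim-stable, then $R$ has log canonical type.
\end{thm}

\begin{proof}
If $R$ is not reduced, then $\ell(R_\p)\ge2$ for some minimal prime $\p$. Applying the associativity formula to ideals containing $\p$ gives $c_k(R)\ge2c_k(R/\p)\ge2$ for all $k$. Hence $R$ is reduced. Suppose that $R$ does not have log canonical type. We construct a filtration that violates Lemma \ref{test}.

\medskip

\noindent{\it Step 1. The choice of a cycle.} Let $Y\to\Xb$ be a resolution with an exceptional curve over every closed point. Write $E=\sum E_i$ for the reduced exceptional divisor and $D_Y$ for the strict transform of $D$. We assume that $E+D_Y$ has simple normal crossings, and we use the same letter for a branch and its strict transform. Each branch $B$ meets $E$ transversally in one point. The log discrepancies $A_i$ are defined by the numerical equivalence $K_Y+D_Y+E\equiv\sum A_iE_i$.

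The intersection matrix of the $E_i$ is negative definite. So we can choose an integral cycle $Z$ supported on $E$ such that every $\mu_i=-Z\cdot E_i$ exceeds the number of branches. All coefficients of $Z$ are then positive. Put
\[
\eta=-(K_Y+D_Y+E)\cdot Z=\sum A_i\mu_i.
\]
If some $A_i$ is negative, we choose $Z$ so that $\eta<0$.

Now blow up the point $B\cap E$, and replace $Z$ by its pullback plus the new exceptional curve. The new divisor $K_Y+D_Y+E$ is the pullback of the old one, so $\eta$ is unchanged. On the other hand, $B\cdot Z$ increases by one. The number $-Z\cdot E_i$ drops by one on the curve that met $B$, and it equals one on the new curve. We can therefore repeat this operation as often as we like on every branch, and $-Z$ remains nef.

Choose $f\in\m$ that vanishes on none of the curves $C$. Let $\nu_C$ and $\ord_Bf$ be its orders on the normalizations of $C$ and $B$. By the preceding paragraph, for every sufficiently large integer $a$ we can arrange, without changing $\eta$, that
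\[
B\cdot Z=a\ord_Bf\quad\text{for every branch }B.
\]
Then $D_Y\cdot Z=a\sum_C\nu_Cr_C$. Put
\[
\theta=\frac{\eta}{2}+a\sum_C\nu_C\Big(\frac{r_C}{2}-\delta_C\Big).
\]
If every $R_C$ is a node, then $(\Xb,D)$ is not log canonical and $\theta=\eta/2<0$. Otherwise \eqref{delta} gives $\theta<0$ for large $a$. We fix $a$ with $\theta<0$, and define
\[
\fb_x=H^0\big(Y,\calO_Y(-\lceil xZ\rceil)\big)\subseteq\Rb,\qquad\fa_x=R\cap\fb_x,\qquad q=-Z^2.
\]

\medskip

\noindent{\it Step 2. Colengths in $\Rb$.} Write $W=\lceil xZ\rceil=xZ+F(x)$. The function $F$ is bounded and has period one, and its mean value is $E/2$. By Riemann--Roch,
\[
\ell(\Rb/\fb_x)\le h^0(\calO_W)\le\chi(\calO_W)+h^1(\calO_Y)=\frac{qx^2}{2}-x\,Z\cdot\Big(F(x)+\frac{K_Y}{2}\Big)+O(1).
\]
Consequently
\begin{equation}\label{upper}
\ell(\Rb/\fb_x)\le\frac{qx^2}{2}+x\Big(\frac{\eta+D_Y\cdot Z}{2}+P(x)\Big)+O(1),
\end{equation}
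where $P$ is bounded and periodic with mean zero.

For a lower bound, fix an effective cycle $Z_0$ with $-Z_0-K_Y$ relatively ample. Then $H^1(Y,\calO_Y(-jZ-Z_0))=0$ for $j\ge0$ by relative vanishing (\cite[Section 10.1]{Ko}). Thus $H^0(Y,\calO_Y(-jZ-Z_0))$ has colength at least $\chi(\calO_{jZ+Z_0})=qj^2/2+O(j)$. Since $Z_0$ is bounded by a multiple of $Z$, we conclude that $\ell(\Rb/\fb_x)=qx^2/2+O(x)$.

\medskip

\noindent{\it Step 3. Colengths in $R$.} We have
\[
\ell(R/\fa_x)=\ell(\Rb/\fb_x)-\ell\big(\Rb/(R+\fb_x)\big).
\]
The last term is $O(x)$, because $\dim\Rb/R=1$ and $\fb_x\supseteq\m^{\lceil cx\rceil}\Rb$ for a constant $c$. Hence $(\fa_x)$ is a filtration of volume $q$. We claim that
\begin{equation}\label{lower}
\ell\big(\Rb/(R+\fb_x)\big)\ge ax\sum_C\nu_C\delta_C-O(1).
\end{equation}
At each point $B\cap E$ choose formal coordinates $s,y$ with $E=\{s=0\}$ and $B=\{y=0\}$, and put $L=\prod_B\C[\![s,y]\!]/(y^N)$. This is a finite $\C[\![f]\!]$-module. After inverting $f$, it becomes the product of the $N$-th infinitesimal neighborhoods of the generic points of the branches. Therefore $\Rb\to L$ has a cokernel of finite length. Fix $N$ so large that the kernel lies in the conductor at the generic point of each $C$. Then the cokernel of $R\to L$ has length $\delta_C$ at that point, so its rank over $\C[\![f]\!]$ is $\sum\nu_C\delta_C$.

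In the factor of $L$ belonging to $B$, the image of $\fb_x$ consists of elements divisible by $s^{\lfloor ax\rfloor\ord_Bf}$. Since $s^{\ord_Bf}\in(f,y)$ and $y^N=0$, the image of $\fb_x$ lies in $f^{\lfloor ax\rfloor-N}L$ for large $x$. This proves \eqref{lower}.

\medskip

Combining \eqref{upper} and \eqref{lower} gives $\ell(R/\fa_x)-qx^2/2\le x(\theta+P(x))+O(1)$. Take $\varphi(x)=\varepsilon x$ in Lemma \ref{test}. Since $P$ has a bounded primitive, integration by parts shows that $\int_0^\infty xP(x)\varepsilon e^{-\varepsilon x}dx$ stays bounded as $\varepsilon\to0$. So the integral in the lemma is at most $\theta/\varepsilon+O(1)$. This is negative for small $\varepsilon$, a contradiction.
\end{proof}

\section{Rings of log canonical type}

In this section $R$ has log canonical type. We describe $R$ by a chain or a cycle of lattice cones.

Above each curve $C$ there are either two branches $B,B'$ birational to $C$, or a single branch $B$ of degree two. Fix a uniformizer of the normalization of $C$. In the first case let $s_B$ and $s_{B'}$ be its pullbacks, and say that $B$ and $B'$ are {\em glued}. In the second case let $s_B$ be a square root of it, and say that $B$ is {\em folded}. Since $R$ satisfies $(S_2)$, an element $f\in\Rb$ belongs to $R$ exactly when it belongs to every $R_C$. Thus
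\begin{equation}\label{glue}
f\in R\iff
\begin{cases}
f|_B\text{ and }f|_{B'}\text{ are the same power series for all glued }B,B',\\
f|_B\text{ is an even power series in }s_B\text{ for all folded }B.
\end{cases}
\end{equation}
Since $R$ has no nontrivial idempotents, the gluings connect all the components $X_i=\Spec R_i$. In particular, every $D_i$ is nonempty.

\begin{lem}\label{piece}
Each $R_i$ has the form $\C[\![x,y]\!]^G$, where $G\subseteq\mathrm{GL}_2(\C)$ is finite and acts freely outside the origin, and one of the following holds.
\begin{enumerate}
\item[(a)] $G=H$ is diagonal, and $D_i$ is the image of $\{y=0\}$.
\item[(b)] $G=H$ is diagonal, and $D_i$ is the image of $\{xy=0\}$.
\item[(c)] $G=H\cup\gamma H$ with $H$ diagonal, $\gamma x=y$ and $\gamma y=cx$ for some $c\in\C^*$, and $D_i$ is the image of $\{xy=0\}$.
\end{enumerate}
The coordinates can be chosen so that the prescribed uniformizers $s_B$ pull back to $x^{|H|}$ on $\{y=0\}$ and, in case {\rm(b)}, to $y^{|H|}$ on $\{x=0\}$.

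In case {\rm(c)}, let $h>0$ be minimal such that $(xy)^h$ is $H$-invariant. Then $\gamma(xy)^h=-(xy)^h$, and every nonconstant $H$-invariant monomial has degree at least $2h$.
\end{lem}

\begin{proof}
The numerical pullback of $D_i$ has positive coefficients along all exceptional curves over the closed point. Hence $X_i$ is log terminal, and so it is the quotient of a smooth germ by a finite group $G$ acting freely outside the origin (\cite[Propositions 4.11 and 4.18]{KM}). The smooth germ and the reduced preimage of $D_i$ form a log canonical pair (\cite[Proposition 5.20]{KM}). So this preimage is either a smooth curve or a node.

Let $H\subseteq G$ be the subgroup preserving each of its components. We can choose equations of the components that are eigenvectors for $H$. If the curve is smooth, we complete its equation to a pair of eigencoordinates. If $H\ne G$, we choose $\gamma\notin H$ and take $y=\gamma x$. This gives (a), (b) or (c).

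Put $m=|H|$. The normalization of the image of $\{y=0\}$ is $\Spec\C[\![x^m]\!]$, so its prescribed uniformizer is $x^mu(x^m)$ for a unit $u$. Replace $x$ by $x\,u(x^m)^{1/m}$. In case (b) do the same with $y$, and in case (c) replace $y$ by the image of the new $x$ under $\gamma$. These changes preserve the form of the action and of the curve.

In case (c), the group $\det(H)$ consists of the $h$-th roots of unity. Since $\gamma(xy)=cxy$ and $\gamma^2\in H$, we have $c^{2h}=1$. If $c^h=1$, then some element of $\gamma H$ fixes $xy$. Such an element has the form $x\mapsto\alpha y$, $y\mapsto\alpha^{-1}x$. It is a reflection, which is impossible. Hence $c^h=-1$. Finally, if $\mu$ is an $H$-invariant monomial, then $\mu\cdot\gamma\mu$ is $G$-invariant and is a scalar multiple of $(xy)^{\deg\mu}$. So $\deg\mu$ is an even multiple of $h$.
\end{proof}

The pair $(X_i,D_i)$ is purely log terminal exactly in case (a). The components of type (c) are those counted as folds in the introduction.

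Put $T_i=\C[\![x,y]\!]^H$. The exponents of the monomials of $T_i$ are the points of a lattice that lie in the first quadrant $Q_i$. We use the following standard facts (see \cite[Section 2.6]{F}). Let $v_0,\ldots,v_l$ be the minimal generators of this monoid, in order of slope. Any two consecutive ones form a basis of the lattice, and $v_{j-1}+v_{j+1}=d_jv_j$ with integers $d_j\ge2$. Moreover $e(T_i)=l$. The rays through the $v_j$ cut $Q_i$ into $l$ {\em sectors}. The function that is linear on each sector and equals $1$ at every $v_j$ is concave on $Q_i$.

In case (c), the subdivision is symmetric about the diagonal. By Lemma \ref{piece}, the vector $(h,h)$ has minimal degree, so it is the middle generator $v_{l/2}$. The ring $R_i$ has a topological basis consisting of the elements $\mu+\gamma\mu$, for monomials $\mu\in T_i$ with exponent strictly below the diagonal, and the even powers of $(xy)^h$.

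We now form a complex $\Sigma$ of sectors. In cases (a) and (b) we take the whole of $Q_i$. In case (c) we take the lower half of $Q_i$, regarded as the quotient of $Q_i$ by the reflection in the diagonal. Each branch $B$ corresponds to a boundary ray, namely the ray of the monomials that do not vanish on $B$. We identify the rays of glued branches, matching their primitive vectors. The resulting complex $\Sigma$ is connected, so it is a cycle or a chain. In a chain, an end ray is called {\em folded} if it is the ray of a folded branch or the diagonal of a component of type (c). Otherwise it is the remaining ray of a component of type (a), and it is called {\em free}. Let
\[
n=\text{the number of sectors of }\Sigma,\qquad p=\text{the number of folded ends}.
\]
Then $p\le2$ is the number of folds of $R$.

Let $\Gamma$ be the set of lattice points of $\Sigma$, with the odd multiples of the primitive vector removed from each folded end. Put $z_0=1$. For $0\ne u\in\Gamma$, let $z_u\in\Rb$ be the element whose component in $R_i$ is the sum of the above basis elements lying over $u$. In cases (a) and (b) these basis elements are the monomials. Thus the component of $z_u$ in $T_i$ involves exactly the monomials whose exponents map to $u$. By \eqref{glue} and Lemma \ref{piece},
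\begin{equation}\label{basis}
R=\prod_{u\in\Gamma}\C\,z_u.
\end{equation}

\begin{lem}\label{mult}
We have $e(R)\ge n+p$.
\end{lem}

\begin{proof}
Let $\m_i$ be the maximal ideal of $R_i$, and let $n_i$ be the number of sectors of $\Sigma$ coming from $X_i$. Then $e(R)=\sum e(\m R_i)$. We use Rees's theorem: if $J\subseteq J'$ are ideals primary to the maximal ideal of a complete local domain and $J$ is not a reduction of $J'$, then $e(J)>e(J')$ (\cite[Theorem 11.3.1]{SH}).

In cases (a) and (b), $e(\m_i)=n_i$. In case (c), restrict functions to an eigenline of $\gamma$ with linear coordinate $\tau$. This line is not a coordinate axis. So $(xy)^h\in T_i$ restricts to a nonzero multiple of $\tau^{2h}$, and $\gamma\tau^{2h}=-\tau^{2h}$. By Lemma \ref{piece}, an element of $\m_i$ has order at least $2h$ on this line. Being $\gamma$-invariant, it has order greater than $2h$. Hence $\m_iT_i$ is not a reduction of the maximal ideal of $T_i$, and
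\[
2e(\m_i)=e(\m_iT_i)>e(T_i)=2n_i.
\]
Thus $e(\m_i)\ge n_i+1$.

If $B$ is a folded branch on $X_i$, then every element of $\m R_i$ has order at least two on $B$, whereas $\m_i$ contains an element of order one. By Rees's theorem, imposing this condition on $\m_i$ increases the multiplicity. If $X_i$ has a second folded branch $B'$, then the monomial $y^{|H|}$ or $x^{|H|}$ that vanishes on $B$ has order one on $B'$. So imposing the second condition increases the multiplicity again. Summing over $i$ proves the assertion.
\end{proof}

Let $\deg$ be the function on $\Sigma$ that is linear on each sector and equals $1$ at each primitive ray generator. Let $\fa_x$ be the closed span of the $z_u$ with $\deg u\ge x$. Since the pullback of $\deg$ to each $Q_i$ is concave, we have $\fa_x\fa_y\subseteq\fa_{x+y}$. Moreover $\ell(R/\fa_x)=\sum_{j<x}\mathsf{h}(j)$, where $\mathsf{h}(j)$ is the number of points of $\Gamma$ of degree $j$. Here $\mathsf{h}(0)=1$, and for $j\ge1$,
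\begin{equation}\label{hilb}
\mathsf{h}(j)=nj\ \text{ if $\Sigma$ is a cycle},\qquad \mathsf{h}(j)=nj+(-1)^j\ \text{ if }p=2.
\end{equation}
In both cases $(\fa_x)$ is a filtration of volume $n$.

\section{Semistable non-normal singularities}

We continue to assume that $R$ has log canonical type until Theorem \ref{main}, and we put $S=R[\![t]\!]$. If $\Sigma$ is a cycle with fewer than three sectors, we subdivide it until it has three, each time inserting the sum of two consecutive primitive ray generators. Write $n'$ for the resulting number of sectors, so $n'=n$ in all other cases.

Label the sectors $\sigma_1,\ldots,\sigma_{n'}$ so that $\sigma_j$ has primitive generators $u_{j-1}$ and $u_j$, with $u_{n'}=u_0$ in a cycle. Each sector embeds in $\Sigma$, and two distinct sectors share at most one ray. We identify $\sigma_j$ with $\mathbb{R}_{\ge0}^2$ by $u_{j-1}=(1,0)$ and $u_j=(0,1)$.

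\begin{lem}\label{degen}
Let $I\subset S$ be a proper ideal of finite colength. There are a function $\Psi\colon\Gamma\to\N$ with $\Psi(0)\ge1$, and continuous convex functions $\psi_j\colon\sigma_j\to[0,\infty)$ with compact support, such that $\psi_j\le\Psi$ on $\Gamma\cap\sigma_j$ and
\[
\ell(S/I)=\sum_{u\in\Gamma}\Psi(u),\qquad e(I)\le6\sum_j\int_{\sigma_j}\psi_j.
\]
\end{lem}

\begin{proof}
We first choose a function $w$ on $\Sigma$ that is linear on sectors and positive away from $0$, and whose pullback to each $Q_i$ is strictly concave across every interior ray. On $Q_i$, take the linear function with value $1$ at the two boundary generators. Add to it a sectorwise linear function that vanishes on the boundary rays and is strictly concave across the interior rays, and that is symmetric in case (c). These sums agree on glued rays. After a small perturbation, the values of $w$ at the distinct $u_j$, together with the number $1$, are linearly independent over $\mathbb{Q}$. For $a,a'\in Q_i$ we have
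\begin{equation}\label{super}
w(a+a')\ge w(a)+w(a'),
\end{equation}
with equality only if $a$ and $a'$ lie in a common sector of $Q_i$.

Give $z_ut^k$ the weight $w(u)+k$. Distinct pairs $(u,k)\in\Gamma\times\N$ have distinct weights. For $0\ne f\in S$, let $\ini(f)$ be the pair of least weight that occurs in the expansion of $f$ given by \eqref{basis}. We claim that if $\ini(f)=(u,k)$ and $\ini(f')=(u',k')$, with $u$ and $u'$ in a common sector $\sigma$, then
\begin{equation}\label{initial}
\ini(ff')=(u+u',k+k').
\end{equation}
By \eqref{super}, no term of smaller weight occurs in $ff'$, and only the two initial terms can contribute in this weight. Lift $\sigma$ to a sector $\tilde\sigma$ of some $Q_i$, and let $\tilde u,\tilde u'\in\tilde\sigma$ be the lifts of $u,u'$. A contribution to the exponent $\tilde u+\tilde u'$ in the component of $z_uz_{u'}$ in $T_i$ comes from exponents $a,a'$ over $u,u'$ with $a+a'=\tilde u+\tilde u'$. Equality then holds in \eqref{super}, so $a$ and $a'$ lie in a common sector. Their sum lies in the intersection of that sector with $\tilde\sigma$, which is a face. Hence $a,a'\in\tilde\sigma$, and so $a=\tilde u$ and $a'=\tilde u'$. There is thus exactly one contribution, and it is nonzero. This proves \eqref{initial}.

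By \eqref{super}, the series all of whose terms have weight at least a given number form an ideal. By Chevalley's theorem, these ideals define the maximal-adic topology of $S$. Hence the colength of any ideal $J$ of finite colength is the number of pairs outside $\ini(J)=\{\ini(f)\mid0\ne f\in J\}$. The function $\Psi(u)=\min\{k\mid(u,k)\in\ini(I)\}$ therefore satisfies $\ell(S/I)=\sum\Psi(u)$ and $\Psi(0)\ge1$.

Let $M_j=(\Gamma\cap\sigma_j)\times\N$ and $\Lambda_j=\ini(I)\cap M_j$. By \eqref{initial}, the set $\Lambda_j$ spans a monomial ideal $J_j$ of finite colength in $\C[M_j]$, and $\ini(I^r)$ contains the exponents of $J_j^r$ for all $r$. Thus $\ell(S/I^r)\le\sum_j\ell(\C[M_j]/J_j^r)$, and $e(I)\le\sum_je(J_j)$.

The extension $\C[M_j]\subseteq\C[\N^3]$ is finite and birational, so $e(J_j)$ can be computed in the polynomial ring. There it is $3!$ times the volume of the complement of the Newton polyhedron $\operatorname{conv}(\Lambda_j)+\mathbb{R}_{\ge0}^3$ in $\mathbb{R}_{\ge0}^3$ (see \cite{T}). We take $\psi_j$ to be the function whose epigraph is this polyhedron.
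\end{proof}

The next estimate allows weight to be moved from one boundary ray of a sector to the other. This freedom is what distinguishes one fold from two.

\begin{lem}\label{quad}
Let $\psi\colon\mathbb{R}_{\ge0}^2\to[0,\infty)$ be continuous and convex with compact support. For every $\lambda\in[-1,1]$,
\[
6\int\psi\ \le\ \psi(0,0)+3\sum_{i\ge1}\big(\psi(i,0)+\psi(0,i)\big)+6\sum_{i,k\ge1}\psi(i,k)+\lambda\big(\psi(0,1)-\psi(1,0)\big).
\]
\end{lem}

\begin{proof}
By symmetry and linearity in $\lambda$, it suffices to treat $\lambda=1$. On a triangle of area $1/2$, six times the integral of $\psi$ is at most the sum of its values at the vertices. Triangulate the region $y\ge1$ by the lines on which $x$, $y$ or $x+y$ is an integer. Triangulate the strip $0\le y\le1$ by the triangle $[(0,0),(1,0),(0,1)]$ together with the triangles
\[
[(i,0),(i+1,0),(i-1,1)]\quad\text{and}\quad[(i+1,0),(i,1),(i-1,1)]\qquad(i\ge1).
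\]
The points $(0,0)$, $(1,0)$ and $(0,1)$ lie in one, two and four triangles, respectively. Every other lattice point on the axes lies in three triangles, and every interior lattice point lies in six.
\end{proof}

\begin{thm}\label{main}
Let $R$ be a non-normal, two-dimensional, Cohen--Macaulay complete local $\C$-algebra with residue field $\C$. Put $b=5$ if $R$ is doubly folded, and $b=6$ otherwise.
\begin{enumerate}
\item $R$ is semistable if and only if it has log canonical type and $e(R)\le b$.
\item $R$ is stable if and only if it has log canonical type and $e(R)<b$.
\item If $R$ has log canonical type, then $c_1(R)=\max\{1,e(R)/6\}$, except that $c_1(R)=16/15$ when $R$ is doubly folded and $e(R)=6$.
\end{enumerate}
\end{thm}

\begin{proof}
A semistable ring is lim-stable. So by Theorem \ref{lc} we may assume that $R$ has log canonical type. Let $I\subset S$ be a proper ideal of finite colength, with $\Psi$ and $\psi_j$ as in Lemma \ref{degen}. Apply Lemma \ref{quad} to each $\psi_j$ with a parameter $\lambda_j$, and add the results. The total weights of the lattice points of $\Sigma$ are as follows.
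\begin{itemize}
\item The origin has weight $n'$.
\item A generator $u_j$ that is not on an end has weight $6+\lambda_j-\lambda_{j+1}$.
\item In a chain, $u_0$ has weight $3-\lambda_1$ and $u_n$ has weight $3+\lambda_n$. The other nonzero lattice points on the ends have weight $3$.
\item All remaining lattice points have weight $6$.
\end{itemize}
If the end through $u_0$ is folded, its odd points are not in $\Gamma$. We remove them by means of
\[
\psi_1(iu_0)\le\tfrac12\big(\psi_1((i-1)u_0)+\psi_1((i+1)u_0)\big)\qquad(i\text{ odd}).
\]
This adds $(3-\lambda_1)/2$ to the weight of the origin. The point $2u_0$ now has weight $6-\lambda_1/2$, and the higher even points have weight $6$. In the same way, a folded end through $u_n$ adds $(3+\lambda_n)/2$ at the origin and gives $2u_n$ the weight $6+\lambda_n/2$. Only points of $\Gamma$ remain, and there $\psi_j\le\Psi$. We obtain
\begin{equation}\label{key}
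e(I)\ \le\ \alpha\,\Psi(0)+\beta\sum_{0\ne u\in\Gamma}\Psi(u)
\end{equation}
with the following constants.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|c|c}
&\text{case}&(\lambda_j)&\alpha&\beta\\\hline
\text{(i)}&p=0&(0,\ldots,0)&n'&6\\
\text{(ii)}&p=1,\ \text{folded at }u_0&(1,\ldots,1)&n+1&6\\
\text{(iii)}&p=2&(0,\ldots,0)&n+3&6\\
\text{(iv)}&p=2,\ n\ge2&(1,0,\ldots,0,-1)&n+2&8\text{ if }n=2,\ \ 7\text{ if }n\ge3\\
\text{(v)}&p=2,\ n=4&(\frac35,\frac15,-\frac15,-\frac35)&\frac{32}{5}&\frac{32}{5}
\end{array}
\]
Since $\ell(S/I)=\sum\Psi(u)$, inequality \eqref{key} gives $c_1(R)\le\max\{\alpha,\beta\}/6$. Since $\Psi(0)\ge1$, it also shows that $R$ is stable whenever $\alpha<6=\beta$.

The ideal $(\m,t)$ has colength one and multiplicity $e(R)$. Hence $c_1(R)\ge e(R)/6$, and $R$ is not stable if $e(R)\ge6$. Applying \eqref{key} to this ideal gives $e(R)\le\alpha$.

\medskip

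\noindent{\it Case 1.} Suppose that $\Sigma$ is a cycle with $n\le2$, or that $p=2$ and $n=1$. By (i) and (iii), $e(R)\le4$ and $R$ is stable. All three assertions hold.

In the remaining cases $n'=n$, and rows (i), (ii), (iv) together with Lemma \ref{mult} give
\begin{equation}\label{enp}
e(R)=n+p.
\end{equation}

\medskip

\noindent{\it Case 2.} Suppose that $p\le1$. By (i) and (ii), inequality \eqref{key} holds with $\alpha=e(R)$ and $\beta=6$. Thus $c_1(R)=\max\{1,e(R)/6\}$, and $R$ is stable exactly when $e(R)\le5$.

\medskip

\noindent{\it Case 3.} Suppose that $p=2$ and $n\ge2$, so that $e(R)=n+2$. With the filtration of \eqref{hilb}, put $J=(\fa_2,\fa_1t,t^2)$. Then $\ell(S/J)=n+1$. Since $J^r\subseteq\sum_{k=0}^{2r}\fa_{2r-k}t^kS$ and the filtration has volume $n$, we have $e(J)\ge8n$. Hence
\[
\frac{e(J)}{6\,\ell(S/J)}\ \ge\ \frac{4n}{3(n+1)}.
\]
If $n=2$, then $R$ is stable by (iii). If $n=3$, then $R$ is semistable by (iii), and $J$ attains the supremum, so $R$ is not stable. If $n=4$, then $J$ and (v) give $c_1(R)=16/15$. If $n\ge5$, then $e(R)\ge7$, and (iv) gives $c_1(R)=e(R)/6$.
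\end{proof}

\begin{ex}\label{examples}
Let $V_d\subseteq\C[\![x,y]\!]$ be spanned by the monomials of degree divisible by $d\ge2$. Its quadrant has $d$ sectors.
\begin{itemize}
\item[(1)] Omit from $V_d$ the monomials $x^{dj}$ with $j$ odd. The resulting ring has one fold and multiplicity $d+1$. It is semistable exactly for $d\le5$.
\item[(2)] Omit also the monomials $y^{dj}$ with $j$ odd. The resulting ring is doubly folded and has multiplicity $d+2$. It is semistable exactly for $d\le3$. For $d=4$ it is the example in the introduction.
\item[(3)] Glue $\Spec V_d$ to a plane by identifying a ruling with a line. The resulting ring has no fold and has multiplicity $d+1$, so it is semistable exactly for $d\le5$. It is not $\mathbb{Q}$-Gorenstein, because the differents on the two glued branches are $1-1/d$ and $0$ (see \cite[Chapter 5]{Ko}).
\end{itemize}
\end{ex}

Flat multiplicities are unchanged by completion. So Theorem \ref{main} and \cite[Proposition 3.12]{Mu} have the following consequence.

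\begin{cor}
Let $(X,L)$ be an asymptotically Chow semistable polarized Cohen--Macaulay surface over $\C$. Then $X$ is nodal in codimension one. At every non-normal closed point, the normalization together with the conductor is log canonical, and the multiplicity is at most six. At a doubly folded point the multiplicity is at most five.
\end{cor}

\section{The case where there is no free end}

The complex $\Sigma$ has no free end exactly when no component $(X_i,D_i)$ is purely log terminal. Then either $\Sigma$ is a cycle, so that $R$ is a degenerate cusp, or $R$ is doubly folded. In these cases the Hilbert function \eqref{hilb} differs from $nj$ by a bounded term of mean zero. This allows us to apply Lemma \ref{test} with a function that decays very slowly.

\begin{thm}\label{lim}
Suppose that $R$ has log canonical type and that no $(X_i,D_i)$ is purely log terminal. The following are equivalent.
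\begin{enumerate}
\item $R$ is semistable.
\item $R[\![t_1,\ldots,t_k]\!]$ is semistable for some $k\ge0$.
\item $R$ is lim-stable.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) follow from the monotonicity of the flat multiplicities. Assume (3). By rows (i) and (iii) in the proof of Theorem \ref{main}, it suffices to show that $n\le6$ if $\Sigma$ is a cycle, and that $n\le3$ if $p=2$.

Fix $0<\varepsilon<1$ and a positive integer $N$. Let $\varphi(0)=0$, and let $\varphi$ have slope
\[
a_j=\frac{\varepsilon}{1+\min\{j,N\}}
\]
on $[j,j+1]$. Put $g=e^{-\varphi}$, and let $\tilde g$ be the linear interpolation of $g$ at the integers. For the filtration of \eqref{hilb}, Lemma \ref{test} and integration by parts give
\[
\sum_{j\ge0}\mathsf{h}(j)g(j)\ \ge\ n\int_0^\infty xg(x)\,dx.
\]
Since $\int_0^\infty x\tilde g(x)\,dx=\frac16+\sum_jjg(j)$, this becomes
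\begin{equation}\label{last}
\frac n6\ \le\ \kappa+n\int_0^\infty x\big(\tilde g(x)-g(x)\big)\,dx,
\end{equation}
where $\kappa=1$ for a cycle and $\kappa=\sum_{j\ge0}(-1)^jg(j)$ when $p=2$. In the second case, convexity gives $g(2i)\le\frac12(g(2i-1)+g(2i+1))$ for $i\ge1$. Summing over $i$ yields $\kappa\le1-\frac12g(1)=1-\frac12e^{-\varepsilon}$.

On $[j,j+1]$ we have $g''\le a_j^2g(j)$, and hence $0\le\tilde g-g\le a_j^2g(j)/8$. So the integral in \eqref{last} is at most $\frac18\sum_j(j+1)a_j^2g(j)$. For $j\le N$, the inequality $1-e^{-a_j}\ge a_j/2$ gives
\[
(j+1)a_j^2g(j)=\varepsilon a_jg(j)\le2\varepsilon\big(g(j)-g(j+1)\big).
\]
These terms therefore sum to at most $2\varepsilon$. With $a=\varepsilon/(N+1)$, the remaining terms sum to
\[
g(N)\,a^2\sum_{i\ge1}(N+1+i)e^{-ai}\ \le\ g(N)(\varepsilon+1),
\]
because $\sum_{i\ge1}e^{-ai}\le1/a$ and $\sum_{i\ge1}ie^{-ai}\le1/a^2$. Finally, $g(N)=\exp\big(-\varepsilon\sum_{i=1}^N1/i\big)$ tends to zero as $N\to\infty$.

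Let $N\to\infty$ and then $\varepsilon\to0$ in \eqref{last}. We obtain $n/6\le1$ for a cycle and $n/6\le1/2$ when $p=2$, as required.
\end{proof}

\begin{ex}
Let $R$ be the completed Stanley--Reisner ring of an $n$-gon with $n\ge7$, or the ring of Example \ref{examples}(2) with $d\ge4$. Then $R[\![t_1,\ldots,t_k]\!]$ is not semistable for any $k$. Hence no asymptotically Chow semistable variety, of any dimension, has a point at which it is formally the product of $\Spec R$ with a smooth germ.
\end{ex}

\begin{thebibliography}{GKZ}

\bibitem[F]{F} W. Fulton, {\em Introduction to Toric Varieties}, Ann. of Math. Stud. 131, Princeton Univ. Press, 1993.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, {\em Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[Ka]{Ka} Y. Kawamata, Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces, {\em Ann. of Math.} 127 (1988), 93--163.

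\bibitem[Ko]{Ko} J. Koll\'ar, {\em Singularities of the Minimal Model Program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem[KSB]{KSB} J. Koll\'ar and N. I. Shepherd-Barron, Threefolds and deformations of surface singularities, {\em Invent. Math.} 91 (1988), 299--338.

\bibitem[Le]{Le} C. Lech, Note on multiplicities of ideals, {\em Ark. Mat.} 4 (1960), 63--86.

\bibitem[MS]{MS} L. Ma and I. Smirnov, Lech--Mumford constant and stability of local rings, arXiv:2508.19893.

\bibitem[Mu]{Mu} D. Mumford, Stability of projective varieties, {\em Enseign. Math.} 23 (1977), 39--110.

\bibitem[O]{O} Y. Odaka, The GIT stability of polarized varieties via discrepancy, {\em Ann. of Math.} 177 (2013), 645--661.

\bibitem[On]{On} H. Ono, Algebro-geometric semistability of polarized toric manifolds, {\em Asian J. Math.} 17 (2013), 609--616.

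\bibitem[S1]{S1} J. Shah, Stability of two-dimensional local rings. I, {\em Invent. Math.} 64 (1981), 297--343.

\bibitem[S2]{S2} J. Shah, Stability of two-dimensional local rings. II, {\em Invent. Math.} 66 (1982).

\bibitem[SH]{SH} I. Swanson and C. Huneke, {\em Integral Closure of Ideals, Rings, and Modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge Univ. Press, 2006.

\bibitem[T]{T} B. Teissier, Monomial ideals, binomial ideals, polynomial ideals, in {\em Trends in Commutative Algebra}, MSRI Publ. 51, Cambridge Univ. Press, 2004, 211--246.

\end{thebibliography}

\end{document}
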